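\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,xcolor,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\byz}{\textsc{ByzantineCut}}
\newcommand{\crash}{\textsc{AsyncCrashCut}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\e}{\epsilon}

\title{Byzantine cuts in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a network can reach consensus despite $f$ faulty nodes depends on a cut condition on its communication graph. Tseng and Vaidya found the exact condition for Byzantine faults in directed graphs in 2012, and asked whether it can be checked efficiently. We answer this question and determine the approximability of the underlying cut problem.
\begin{enumerate}
\item Deciding whether a directed graph admits consensus with $f$ Byzantine faults is coNP-complete.
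\item The least number of Byzantine faults that rules out consensus has a $(3/2+\e)$-approximation for every $\e>0$. A $(3/2-\e)$-approximation would approximate treewidth within a constant factor, which a recent theorem of Bonnet excludes unless P $=$ NP.
\item We also treat two other fault models. For asynchronous crash faults the best possible factor is $2$. For Byzantine faults under local broadcast the decision problem is coNP-complete, which answers a question of Khan, Tseng and Vaidya.
\end{enumerate}
The algorithm combines minimum cuts, LP rounding and a prediction rule from learning theory. The hardness results use combinatorial reductions.
\end{abstract}

\section{Introduction}
An undirected network on $n$ nodes admits consensus with $f$ Byzantine faults exactly when $n\ge 3f+1$ and it is $(2f+1)$-connected \cite{Dol82}. Its fault tolerance can therefore be read off from a global minimum node cut. For directed networks the exact condition is also known \cite{TV12,TV15}, but it involves two cuts that share part of their budget, and the obvious test takes time $n^{O(f)}$. In this work we study the complexity of this condition and of two related ones. Table~\ref{table:results} collects the results.

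Throughout, $D=(V,E)$ is a directed graph with $n\ge 2$ nodes. For $X\subseteq V$, let $N(X)$ be the set of nodes outside $X$ that have an arc into $X$, and let $h(X):=|N(X)|$.

\medskip
\noindent{\bf Byzantine cut.} An \emph{$f$-violation} is a partition $(L,C,R,F)$ of $V$ with $L,R\neq\emptyset$ and
\[
|F|\le f,\qquad |N(L)\setminus F|\le f,\qquad |N(R)\setminus F|\le f.
\]
The goal in \byz\ is to find an $f$-violation with $f$ as small as possible. We write $\varphi(D)$ for the optimum.

\medskip
\noindent{\bf Significance of Byzantine cut.} Tseng and Vaidya \cite{TV12,TV15} proved that exact synchronous consensus with $f$ Byzantine faults is possible if and only if $D$ has no $f$-violation. The same condition, also called 3-reach, characterizes asynchronous approximate Byzantine consensus \cite{STV20}. So the network tolerates exactly $\varphi(D)-1$ Byzantine faults. Whether the condition can be checked efficiently was left open in \cite{TV12}. We know of no earlier hardness result or approximation algorithm for it.

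\medskip
\noindent{\bf Results for Byzantine cut.} Our first result answers this question.

\begin{theorem}\label{thm:conp}
Given $D$ and $f$, it is coNP-complete to decide whether $D$ has no $f$-violation.
\end{theorem}

Minimum cut computations give a $2$-approximation (Section~\ref{sec:twocuts}). Our main algorithmic result improves this factor.

\begin{theorem}\label{thm:alg}
For every fixed $\e>0$, \byz\ has a deterministic polynomial-time $(3/2+\e)$-approximation algorithm.
\end{theorem}

The constant $3/2$ is best possible.

\begin{theorem}\label{thm:inapprox}
If \byz\ has a polynomial-time $(3/2-\e)$-approximation algorithm for some $\e>0$, then treewidth can be approximated within a constant factor in polynomial time.
\end{theorem}

Bonnet \cite{Bon26}, building on \cite{OAI26}, showed that a constant-factor approximation for treewidth implies P $=$ NP. Both papers are recent preprints, and none of our proofs depends on them. The hardness of treewidth was known earlier under the Small Set Expansion Hypothesis \cite{WAPL14}. In Theorem~\ref{thm:inapprox}, an approximation algorithm is one that outputs a violation.

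\subsection{Additional Results on Other Fault Models}
A \emph{split} is a pair $(L,R)$ of disjoint nonempty subsets of $V$.

\medskip
\noindent{\bf Asynchronous crash faults.} Approximate consensus with $f$ crash faults is possible in an asynchronous network if and only if no split has $h(L),h(R)\le f$ \cite{TV15}. The goal in \crash\ is to find a split minimizing $\max\{h(L),h(R)\}$.

\begin{theorem}\label{thm:crash}
\crash\ is NP-hard and has a polynomial-time $2$-approximation. A polynomial-time $(2-\e)$-approximation for some $\e>0$ would give a constant-factor approximation for treewidth.
\end{theorem}

\noindent{\bf Local broadcast.} In this model a faulty node must send the same message to all of its out-neighbors. A \emph{broadcast $f$-violation} consists of disjoint sets $L,R$ and a set $F$ with $|F|\le f$, such that $L\setminus F$ and $R\setminus F$ are nonempty and
\[
|N(L\setminus F)\setminus L|\le f,\qquad |N(R\setminus F)\setminus R|\le f.
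\]
Khan, Tseng and Vaidya \cite[Theorems 4.2 and 5.2]{KTV19} proved that Byzantine consensus is possible if and only if there is no broadcast $f$-violation. They asked whether their condition can be checked efficiently.

\begin{theorem}\label{thm:broadcast}
Given $D$ and $f$, it is coNP-complete to decide whether $D$ has no broadcast $f$-violation.
\end{theorem}

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
{\bf Faults} & {\bf Checking the condition} & {\bf Best approximation factor}\\
\hline
Byzantine & coNP-complete (Thm~\ref{thm:conp}) & $3/2$ (Thms~\ref{thm:alg}, \ref{thm:inapprox})\\
Asynchronous crash & coNP-complete (Thm~\ref{thm:crash}) & $2$ (Thm~\ref{thm:crash})\\
Byzantine, local broadcast & coNP-complete (Thm~\ref{thm:broadcast}) & not studied here\\
\hline
\end{tabular}
\caption{Consensus in directed graphs. The factors are tight up to an arbitrarily small additive constant, unless treewidth has a constant-factor approximation.}
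\label{table:results}
\end{table}

\subsection{Related Work}
The closest work is that of B\'erczi, Chandrasekaran, Kir\'aly, Lee and Xu \cite{BCKLX} on node-weighted double cut, which corresponds to synchronous crash faults. That problem asks for a split minimizing $|N(L)\cup N(R)|$ subject to this union avoiding $L\cup R$. They proved NP-hardness, a $2$-approximation, and a lower bound of $3/2$ under the Unique Games Conjecture. We use their path-blocking LP, in a compact form, and their rounding by balls around the terminals. This rounding loses a factor of $2$ in general. We show that the loss nearly vanishes when the LP can separate a large set of terminals in every possible way. The arc-deletion version of double cut reduces to a minimum cut in two copies of the graph (see \cite{BP13}), and Lemma~\ref{lem:twocuts} adapts this construction to nodes.

Consensus by iterative algorithms is governed by a different property, called robustness, which is coNP-complete to recognize \cite{ZFS15}. That property counts the in-neighbors of single nodes, while ours counts the in-neighbors of sets. Exact conditions for directed networks with message authentication were found recently \cite{VT26}.

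VC dimension has been used to find small balanced separators \cite{FM06} and to count minimum $k$-cuts \cite{GLL19}. The algorithm of Chandrasekaran and Chekuri \cite{CC22} for hypergraph $k$-cut rests on a dichotomy similar in spirit to ours: either a few terminals determine the cut, or many terminals yield a cheap solution. Our prediction rule is the one-inclusion rule of Haussler, Littlestone and Warmuth \cite{HLW94}, applied to partially defined labelings as in \cite{AHHM21}.

\subsection{Preliminaries}
We define the \emph{cost} of a split by
\[
\cost(L,R):=\max\left\{\frac{h(L)}{2},\ \frac{h(R)}{2},\ \frac{|N(L)\cup N(R)|}{3}\right\}.
\]

\begin{lemma}\label{lem:cost}
Let $f\ge0$ be an integer. Then $D$ has an $f$-violation if and only if it has a split of cost at most $f$. Either can be computed from the other in polynomial time.
\end{lemma}
\begin{proof}
If $(L,C,R,F)$ is an $f$-violation, then $h(L),h(R)\le 2f$ and $|N(L)\cup N(R)|\le 3f$.

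Conversely, let $\cost(L,R)\le f$, and put $A:=N(L)$ and $B:=N(R)$. Fix $s\in L$ and $t\in R$. We choose a set $F$ that avoids $s$ and $t$ and satisfies $|F|,|A\setminus F|,|B\setminus F|\le f$.

If $|A\cap B|\ge f$, take any $f$ nodes of $A\cap B$. Otherwise $f\ge 1$. Start from $A\cup B$, and discard $\min\{f,|A\setminus B|\}$ nodes of $A\setminus B$ and $\min\{f,|B\setminus A|\}$ nodes of $B\setminus A$. Since $t\notin B$ and $s\notin A$, we can make sure that neither $s$ nor $t$ remains. The remaining set $F$ has size $|A\cap B|$, $|A|-f$, $|B|-f$ or $|A\cup B|-2f$, and each of these is at most $f$.

Now $N(L\setminus F)\setminus F\subseteq A\setminus F$, and similarly for $R$. So $L\setminus F$, $R\setminus F$ and $F$ define an $f$-violation.
\end{proof}

Let $\mathcal H$ be a family of ordered bipartitions of a finite set $U$, where parts may be empty. Its \emph{VC dimension} is the largest size of a subset of $U$ on which $\mathcal H$ induces every bipartition. Its \emph{one-inclusion graph} has vertex set $\mathcal H$, and joins two bipartitions if they differ in the side of exactly one element.

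\begin{theorem}[\cite{HLW94}]\label{thm:hlw}
If $\mathcal H$ has VC dimension at most $d$, then its one-inclusion graph has an orientation in which every out-degree is at most $d$.
\end{theorem}

\section{Approximation for \byz}\label{sec:alg}
In this section we prove Theorem~\ref{thm:alg}. Minimizing $h(X)+h(Y)$ over splits is a minimum cut problem, but its solution may put almost the whole sum on one side. The dual solution supplies a set $Q$ of nodes with a useful property: if we know, for most nodes of $Q$, a side of the optimal split that they avoid, then we can force a more balanced cut. An LP tells us which assignments of nodes to sides are plausible. If it permits all assignments on a large subset of $Q$, then we obtain a good split by rounding. If it does not, then we can predict the sides from a constant number of guesses.

We fix a rational $\eta\in(0,1/8]$ and an integer $f\ge 1$, and set
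\[
m:=\lceil 2/\eta^3\rceil,\qquad d:=2^m,\qquad k:=\lceil 3d/\eta\rceil.
\]

\subsection{Minimizing the Sum of Two Cuts}\label{sec:twocuts}
For distinct nodes $s,t$, an \emph{$(s,t)$-split} is a split $(X,Y)$ with $s\in X$ and $t\in Y$. Let $\sigma(s,t)$ be the minimum of $h(X)+h(Y)$ over all $(s,t)$-splits.

\begin{lemma}\label{lem:twocuts}
The following can be computed in polynomial time.
\begin{enumerate}
\item[(i)] For given $Q_L,Q_R\subseteq V$, an $(s,t)$-split $(X,Y)$ minimizing
\begin{equation}\label{eq:penalized}
h(X)+|X\cap Q_R|+h(Y)+|Y\cap Q_L|.
\end{equation}
\item[(ii)] A set $Q_{st}$ of $\sigma(s,t)$ nodes such that
\begin{equation}\label{eq:linked}
h(X)+|X\cap Q'|\ge |Q'|
\end{equation}
for every $Q'\subseteq Q_{st}$ and every set $X$ that contains $s$ or $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a digraph $D'$ with two copies $v^1,v^2$ of each node $v$, joined by the arc $(v^1,v^2)$. Each arc $(u,v)$ of $D$ gives the arcs $(v^1,u^1)$ and $(u^2,v^2)$. For $q\in Q_R$ we add a node $q'$ with arcs $(q^1,q')$ and $(q',t^2)$. For $q\in Q_L$ we add a node $q''$ with arcs $(s^1,q'')$ and $(q'',q^2)$. A \emph{separator} is a set of nodes other than $s^1,t^2$ that meets every $s^1\to t^2$ path.

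Given an $(s,t)$-split $(X,Y)$, take the first copies of $N(X)$, the second copies of $N(Y)$, the nodes $q'$ for $q\in X\cap Q_R$, and the nodes $q''$ for $q\in Y\cap Q_L$. The size of this set is \eqref{eq:penalized}. On an $s^1\to t^2$ path avoiding it, all first copies come from $X$ and all second copies come from $Y$. Such a path can use no arc $(v^1,v^2)$ and no added node, so it does not exist. Hence the set is a separator.

Conversely, given a separator, let $A$ and $B$ be the sets of nodes whose first and second copies, respectively, belong to it. Let $X$ be the set of nodes that reach $s$ in $D-A$, and $Y$ the set of nodes that reach $t$ in $D-B$. A node in $X\cap Y$ would give an $s^1\to t^2$ path avoiding the separator, so $(X,Y)$ is an $(s,t)$-split. We have $N(X)\subseteq A$ and $N(Y)\subseteq B$. The separator also contains $q'$ for each $q\in X\cap Q_R$ and $q''$ for each $q\in Y\cap Q_L$. So \eqref{eq:penalized} is at most its size, and a minimum separator gives (i).

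For (ii), take $Q_L=Q_R=\emptyset$. By Menger's theorem we can find $\sigma(s,t)$ internally disjoint $s^1\to t^2$ paths. Each uses exactly one arc $(q^1,q^2)$, and the nodes $q$ are distinct because $s\ne t$. Let $Q_{st}$ be the set of these nodes. The first parts of the paths give paths in $D$ from the nodes of $Q_{st}$ to $s$ that are disjoint except at $s$. If $s\in X$, then the path from each $q\in Q'\setminus X$ contains a node of $N(X)$, and these nodes are distinct. This proves \eqref{eq:linked}. If $t\in X$, we use the second parts instead.
\end{proof}

A split of cost at most $f$ has $h(L)+h(R)\le 4f$. So minimizing $\sigma(s,t)$ over all $s,t$ gives a $2$-approximation for \byz. The same computation gives the $2$-approximation for \crash\ stated in Theorem~\ref{thm:crash}.

\subsection{Rounding on a Shattered Set}
For disjoint $S,T\subseteq V$, consider the following system in variables $\alpha_u,\beta_u\in[0,1]$ and $z_u\ge 0$, for $u\in V$. It is a compact form of the path-blocking LP of \cite{BCKLX}. One may think of $z$ as node lengths, and of $\alpha_u,\beta_u$ as the distances from $u$ to $S$ and $T$ with endpoints not counted.
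\begin{align}
\textstyle\sum_{u\in V} z_u&\le 3f, \notag\\
\alpha_u+\beta_u+z_u&\ge 1 &&\text{for all } u\in V, \label{lp:block}\\
\alpha_u\le\alpha_v+z_v,\quad \beta_u&\le\beta_v+z_v &&\text{for all } (u,v)\in E, \label{lp:arc}\\
\alpha_u&=0 &&\text{if $u$ has an arc to a node of $S$}, \label{lp:S}\\
\beta_u&=0 &&\text{if $u$ has an arc to a node of $T$}. \label{lp:T}
\end{align}
We call $(S,T)$ \emph{separable} if the system is feasible. This can be tested in polynomial time, and it is preserved when $S$ or $T$ shrinks. A set $W$ is \emph{shattered} if every ordered bipartition of $W$ is separable.

\begin{lemma}\label{lem:valid}
If $\cost(L,R)\le f$, $S\subseteq L$ and $T\subseteq R$, then $(S,T)$ is separable.
\end{lemma}
\begin{proof}
Let $z$ be the indicator vector of $N(L)\cup N(R)$. Let $\alpha$ be $0$ on $L\cup N(L)$ and $1$ elsewhere, and define $\beta$ from $R$ in the same way. A node with $\alpha_u=\beta_u=z_u=0$ would lie in $L\cap R$, so \eqref{lp:block} holds. If $(u,v)\in E$ and $\alpha_v+z_v=0$, then $v\in L$ and hence $\alpha_u=0$. The same holds for $\beta$, which gives \eqref{lp:arc}. The other constraints are immediate.
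\end{proof}

\begin{lemma}\label{lem:round}
Given a shattered set $W$ of size $2^m$, we can find in polynomial time a split $(X,Y)$ with $|N(X)\cup N(Y)|\le 3(1+4\eta)f+2$.
\end{lemma}
\begin{proof}
Write $W=\{w_c: c\in\{0,1\}^m\}$, and let $\bar c$ denote the bitwise complement of $c$. For $j=1,\dots,m$, let $(\alpha^j,\beta^j,z^j)$ be a solution for $S=\{w_c:c_j=0\}$ and $T=\{w_c:c_j=1\}$. Define
\[
z_u:=\frac1m\sum_{j=1}^m z^j_u,\qquad
\rho_c(u):=\frac1m\Big(\sum_{j:\,c_j=0}\alpha^j_u+\sum_{j:\,c_j=1}\beta^j_u\Big).
\]
Averaging the constraints gives $\sum_u z_u\le 3f$ and the following three facts.
\begin{enumerate}
\item[(a)] $\rho_c(u)+\rho_{\bar c}(u)+z_u\ge 1$ for every node $u$.
\item[(b)] $\rho_c(u)\le\rho_c(v)+z_v$ for every arc $(u,v)$.
\item[(c)] $\rho_c(u)=0$ if $u$ has an arc to $w_c$.
\end{enumerate}

Choose $c\in\{0,1\}^m$ and $\theta\in[0,1/2-\eta]$ uniformly and independently. For $b\in\{c,\bar c\}$, let $B_b:=\{u:\rho_b(u)+z_u\le\theta\}$. Since $2\theta<1$, fact (a) shows that $B_c\cap B_{\bar c}=\emptyset$. Hence
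\[
X:=(B_c\cup\{w_c\})\setminus\{w_{\bar c}\},\qquad Y:=(B_{\bar c}\cup\{w_{\bar c}\})\setminus\{w_c\}
\]
form a split. Call a node $u$ \emph{hit} if $\rho_b(u)\le\theta<\rho_b(u)+z_u$ for some $b\in\{c,\bar c\}$. A node $u\in N(X)$ other than $w_{\bar c}$ lies outside $B_c$, and it has $\rho_c(u)\le\theta$ by (b) or (c). So it is hit. The same holds for $Y$, and therefore all but at most two nodes of $N(X)\cup N(Y)$ are hit.

We now bound the probability that a fixed node $u$ is hit. The value $\rho_c(u)$ is an average of $m$ independent variables in $[0,1]$, so its variance is at most $1/(4m)$. By (a) its mean is at least $(1-z_u)/2$. Chebyshev's inequality, applied to both $c$ and $\bar c$, shows that
\begin{equation}\label{eq:typical}
\min\{\rho_c(u),\rho_{\bar c}(u)\}\ge \frac{1-z_u}{2}-\eta
\end{equation}
fails with probability at most $2/(4m\eta^2)\le\eta/4$.

If \eqref{eq:typical} holds, then $u$ can be hit only when $\theta\in[1/2-\eta-z_u/2,\ 1/2-\eta]$, an interval of length $z_u/2$. For any $c$, the values of $\theta$ for which $u$ is hit have measure at most $2z_u$. Thus
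\[
\Pr(u\text{ is hit})\le\frac{z_u/2+(\eta/4)\cdot 2z_u}{1/2-\eta}=\frac{1+\eta}{1-2\eta}\,z_u\le(1+4\eta)z_u,
\]
where the last step uses $\eta\le 1/8$. Summing over $u$, some choice of $c$ and $\theta$ gives the stated bound. For each $c$, the split changes at no more than $2n$ values of $\theta$, so we can try all the resulting splits.
\end{proof}

\subsection{Predicting the Sides}
We next handle the case in which there is no large shattered set.

\begin{lemma}\label{lem:predict}
Let $Q$ be a set of $3f$ nodes with no shattered subset of size $2^m$. In polynomial time we can compute a list of bipartitions $(Q_L,Q_R)$ of $Q$ with the following property. For every split $(L,R)$ of cost at most $f$, some member of the list satisfies
\begin{equation}\label{eq:errors}
|L\cap Q_R|+|R\cap Q_L|\le\eta f.
\end{equation}
\end{lemma}
\begin{proof}
For each $U\subseteq Q$ of size $k+1$, let $\mathcal H_U$ be the family of separable bipartitions of $U$. If $\mathcal H_U$ induces every bipartition on a subset $W$, then $W$ and all its subsets are shattered. So $\mathcal H_U$ has VC dimension less than $d$. For each $U$ we fix one orientation as in Theorem~\ref{thm:hlw}. It can be found by exhaustive search, since $k$ is a constant.

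The list has one member for each pair $S,T$ of disjoint subsets of $Q$ with $|S\cup T|\le k$. We put $S$ in $Q_L$ and $T$ in $Q_R$. If $|S\cup T|<k$, we place the other nodes arbitrarily. Otherwise we place each remaining node $q$ by comparing the bipartitions $(S\cup\{q\},T)$ and $(S,T\cup\{q\})$ of $U=S\cup T\cup\{q\}$.
\begin{itemize}
\item If exactly one is separable, $q$ takes its side in that bipartition.
\item If both are separable, $q$ takes its side in the head of the oriented edge joining them.
\item If neither is separable, $q$ is placed arbitrarily.
\end{itemize}

Let $\cost(L,R)\le f$ and $Q^*:=Q\cap(L\cup R)$. Call a node \emph{misplaced} if it is counted in \eqref{eq:errors}. Only nodes of $Q^*$ can be misplaced. If $|Q^*|\le k$, then the pair $(Q\cap L,Q\cap R)$ misplaces none.

Otherwise choose a uniformly random $k$-subset $U_0$ of $Q^*$, and consider the pair $(U_0\cap L,U_0\cap R)$. It misplaces no node of $U_0$. Choose $q$ uniformly from $Q^*\setminus U_0$ and let $U:=U_0\cup\{q\}$. Conditioned on $U$, the node $q$ is uniform in $U$. By Lemma~\ref{lem:valid}, $(U\cap L,U\cap R)$ belongs to $\mathcal H_U$. So $q$ is misplaced only if the edge that changes the side of $q$ exists and is directed out of this bipartition. This happens for at most $d$ of the $k+1$ choices of $q$. Hence some $U_0$ misplaces at most $3fd/(k+1)\le\eta f$ nodes.
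\end{proof}

\subsection{The Algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Choose $\eta\le\min\{1/8,\e/7\}$. We run the following algorithm and convert its output into a violation by Lemma~\ref{lem:cost}.

\medskip\hrule\smallskip
\noindent\textbf{Approximation Algorithm for \byz}
\smallskip\hrule
\begin{enumerate}
\item For all nodes $s\neq t$ and all sets $A\not\ni s$ and $B\not\ni t$ of size at most $4/\eta$, let $X$ be the set of nodes that reach $s$ in $D-A$, and $Y$ the set of nodes that reach $t$ in $D-B$. Record $(X,Y)$ if it is a split.
\item For all nodes $s\ne t$ and all $f=1,\dots,n$:
\begin{enumerate}
\item If $\sigma(s,t)\le 3f$, record an $(s,t)$-split attaining $\sigma(s,t)$.
\item Otherwise let $Q$ consist of $3f$ nodes of $Q_{st}$. If $Q$ has a shattered subset of size $2^m$, record the split given by Lemma~\ref{lem:round}.
\item If $Q$ has no such subset, then for each $(Q_L,Q_R)$ in the list of Lemma~\ref{lem:predict}, record an $(s,t)$-split minimizing \eqref{eq:penalized}.
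\end{enumerate}
\item Return a recorded split of minimum cost.
\end{enumerate}
\hrule\medskip

The running time is $n^{O(k)}$, which is polynomial for fixed $\e$. To bound the cost, let $f:=\varphi(D)$, let $(L,R)$ be a split of cost at most $f$, and fix $s\in L$ and $t\in R$.

Suppose that $f\le 2/\eta$. Then Step 1 tries $A=N(L)$ and $B=N(R)$. It obtains $X\subseteq L$ and $Y\subseteq R$ with $N(X)\subseteq A$ and $N(Y)\subseteq B$, so $\cost(X,Y)\le f$. We may therefore assume $f>2/\eta$, and consider the iteration of Step 2 for $s$, $t$ and $f$.

\paragraph*{Case (a).} The recorded split has $h(X)+h(Y)\le 3f$, so its cost is at most $3f/2$.

\paragraph*{Case (b).} By Lemma~\ref{lem:round}, the recorded split has cost at most $(3/2+6\eta)f+1$.

\paragraph*{Case (c).} Take $(Q_L,Q_R)$ satisfying \eqref{eq:errors}, and let $(X,Y)$ be the split recorded for it. Comparing with $(L,R)$ gives
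\begin{equation}\label{eq:sum}
h(X)+|X\cap Q_R|+h(Y)+|Y\cap Q_L|\le(4+\eta)f.
\end{equation}
Applying \eqref{eq:linked} to $L$ and $Q_R$ gives $|Q_R|\le h(L)+|L\cap Q_R|\le(2+\eta)f$. Since $|Q|=3f$, it follows that $|Q_L|\ge(1-\eta)f$. Applying \eqref{eq:linked} to $Y$ and $Q_L$ now gives
\[
h(Y)+|Y\cap Q_L|\ge(1-\eta)f.
\]
Subtracting this from \eqref{eq:sum}, we get $h(X)\le(3+2\eta)f$. By symmetry, $h(Y)\le(3+2\eta)f$. Also $|N(X)\cup N(Y)|\le(4+\eta)f$ by \eqref{eq:sum}. Hence $\cost(X,Y)\le(3/2+\eta)f$.

\medskip
In every case the cost, rounded up to an integer, is at most $(3/2+6\eta)f+2\le(3/2+7\eta)f$. This proves the theorem.
\end{proof}

\section{Hardness of Approximation}
In this section we prove the lower bounds. A violation of either kind can be verified in polynomial time, and so can a bound on $\max\{h(L),h(R)\}$. So only hardness needs proof. We use three reductions.
\begin{enumerate}
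\item Section~\ref{sec:exact} reduces from balanced biclique and shows that \byz\ and \crash\ are NP-hard.
\item Section~\ref{sec:tw} reduces from treewidth and gives the tight factors for both problems.
\item Section~\ref{sec:broadcast} reduces from clique and handles local broadcast.
\end{enumerate}
The first two use a set $Z$ of nodes with arcs to every other node. Then $Z\setminus X\subseteq N(X)$ for every nonempty $X$. So if $h(L)$ and $h(R)$ are both smaller than $|Z|$, each side must contain a share of $Z$.

\subsection{NP-hardness of \byz\ and \crash}\label{sec:exact}
\begin{proof}[Proof of Theorem~\ref{thm:conp} and of the NP-hardness in Theorem~\ref{thm:crash}]
It is NP-complete to decide whether a given bipartite graph $G$ contains $K_{b,b}$ for a given $b\ge 1$ \cite{Joh87}. Let $Z$ be the vertex set of $G$ and $q:=|Z|$. By adding isolated vertices, we may assume that $q\ge 3b$ and that $q-b$ is even.

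The digraph $D$ contains $Z$. For each pair $e$ of distinct nonadjacent vertices of $G$, it also contains a set $B_e$ of $2q$ new nodes, each with arcs to both members of $e$. Every node of $Z$ has an arc to every other node of $D$.

\paragraph*{Completeness.} Let $Z_1,Z_2$ be the sides of a copy of $K_{b,b}$. Let $L$ consist of $Z_1$ and all $B_e$ with $e\cap Z_1\neq\emptyset$, and define $R$ from $Z_2$ in the same way. No nonadjacent pair meets both $Z_1$ and $Z_2$, so $(L,R)$ is a split. We have $N(L)=Z\setminus Z_1$ and $N(R)=Z\setminus Z_2$. Thus $h(L)=h(R)=q-b$ and $|N(L)\cup N(R)|=q\le 3(q-b)/2$.

\paragraph*{Soundness.} Let $(L,R)$ be a split with $h(L),h(R)\le q-b$. Then $|L\cap Z|\ge b$ and $|R\cap Z|\ge b$. Suppose that a nonadjacent pair $e$ meets both $L$ and $R$. Every node of $B_e$ lies outside $L$ or outside $R$, so $B_e\subseteq N(L)\cup N(R)$. This gives $2q\le 2(q-b)$, a contradiction. Hence $G$ contains $K_{b,b}$.

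\medskip
So $G$ contains $K_{b,b}$ if and only if the optimum of \crash\ is at most $q-b$. By Lemma~\ref{lem:cost}, this is also equivalent to $\varphi(D)\le(q-b)/2$.
\end{proof}

\subsection{$(3/2-\e)$- and $(2-\e)$-Inapproximability}\label{sec:tw}
Fix $\e\in(0,1/2)$ and an integer $\ell\ge 0$, and set
\[
\gamma:=\e/3,\qquad \delta:=\e/24,\qquad K:=\lceil 4/\gamma\rceil,\qquad q:=\lceil K(\ell+1)/\delta^2\rceil.
\]
Let $G=(U,E_G)$ be an undirected graph and let $W\subseteq U$ have size $q$. The digraph $D(G,W)$ has a block $B_u$ of $K$ nodes for each $u\in U$, and a node $z_w$ for each $w\in W$. Let $Z:=\{z_w:w\in W\}$. The arcs are as follows.
\begin{enumerate}
\item For each edge $uv$ of $G$, there are all arcs between $B_u$ and $B_v$, in both directions.
\item For each $w\in W$, every node of $B_w$ has an arc to $z_w$.
\item Every node of $Z$ has an arc to every other node.
\end{enumerate}

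\paragraph*{Completeness.} Small treewidth gives a split that divides $Z$ almost evenly.

\begin{lemma}\label{lem:twcomplete}
If $G$ has treewidth at most $\ell$, then $D(G,W)$ has a split with $h(L),h(R)\le(1/2+2\delta)q$ and $|N(L)\cup N(R)|\le(1+\delta)q$.
\end{lemma}
\begin{proof}
We first find a separator $S$ in the standard way. Root a tree decomposition of width at most $\ell$. While more than $\delta q$ vertices of $W$ remain, choose a lowest tree node whose subtree has more than $\delta q$ remaining vertices of $W$ in its bags. Add the bag of this node to $S$, and remove all vertices in the bags of its subtree. There are fewer than $1/\delta$ rounds, so $K|S|\le K(\ell+1)/\delta\le\delta q$.

Each component of $G-S$ is either never removed, or is removed in a single round from the subtree of a single child of the chosen node. In both cases it contains at most $\delta q$ vertices of $W$.

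Add components of $G-S$ to a set $U_1$ until $|U_1\cap W|\ge(1/2-\delta)q$. Then $|U_1\cap W|\le q/2$, so $U_2:=U\setminus(S\cup U_1)$ also has $|U_2\cap W|\ge(1/2-\delta)q$. Let $L$ consist of the blocks $B_u$ with $u\in U_1$ and the nodes $z_w$ with $w\in U_1\cap W$. Define $R$ from $U_2$ in the same way. Then $N(L)\subseteq(Z\setminus L)\cup\bigcup_{u\in S}B_u$, and similarly for $R$. The bounds follow.
\end{proof}

\paragraph*{Soundness.} A split that improves on the trivial value $q$ gives a small balanced separator for $W$.

\begin{lemma}\label{lem:twsound}
Given a split of $D(G,W)$ with $h(L),h(R)\le(1-\gamma)q$, we can find in polynomial time a set $S\subseteq U$ with $|S|\le\gamma q/2$ such that each component of $G-S$ contains at most $(1-\gamma)q$ vertices of $W$.
\end{lemma}
\begin{proof}
Define
\begin{gather*}
S:=\{u:B_u\subseteq N(L)\cup N(R)\},\\
U_L:=\{u:B_u\subseteq L\cup N(L)\},\qquad U_R:=\{u:B_u\subseteq R\cup N(R)\}.
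\end{gather*}
Then $|S|\le 2q/K\le\gamma q/2$. Since $L$ and $R$ are disjoint, $U_L\cap U_R\subseteq S$. If $u\in U_L\setminus S$, then $B_u$ meets $L$, so all neighbors of $u$ lie in $U_L$. Hence a component of $G-S$ that meets $U_L$ is contained in $U_L$ and avoids $U_R$. Every component therefore avoids $U_L$ or avoids $U_R$.

From $Z\setminus L\subseteq N(L)$ we get $|Z\cap L|\ge\gamma q$. Moreover, $z_w\in L$ implies $w\in U_L$. So $|U_L\cap W|\ge\gamma q$, and likewise $|U_R\cap W|\ge\gamma q$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inapprox} and of the last statement of Theorem~\ref{thm:crash}]
We may assume $\e<1/2$. Suppose that $G$ has treewidth at most $\ell$. By Lemmas~\ref{lem:cost} and~\ref{lem:twcomplete},
\[
\varphi(D(G,W))\le(1+\delta)q/3+1\le(1/3+\delta)q.
\]
A $(3/2-\e)$-approximation for \byz\ thus gives a split with
\[
h(L),h(R)\le(3-2\e)(1/3+\delta)q\le(1-\gamma)q.
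\]
A $(2-\e)$-approximation for \crash\ gives the same bound, since $(2-\e)(1/2+2\delta)\le 1-\gamma$. With either algorithm, we can compute a set $S$ as in Lemma~\ref{lem:twsound} for every $W$ of size $q$.

We now apply the recursion of Robertson and Seymour \cite{RS95}. It takes a connected set $C\subseteq U$ whose neighborhood $N_G(C)$ has fewer than $q$ vertices. It returns a tree decomposition of $G[C\cup N_G(C)]$ whose root bag contains $N_G(C)$.

If $|C\cup N_G(C)|\le q$, a single bag suffices. Otherwise choose $W$ of size $q$ with $N_G(C)\subseteq W\subseteq C\cup N_G(C)$, and compute $S$. Take $W\cup(S\cap C)$ as the root bag, and attach to it the decompositions obtained recursively for the components $C'$ of $G[C\setminus(W\cup S)]$.

Each $C'$ lies in one component of $G-S$. Its neighbors belong to the root bag, and each of them is in $S$ or is a vertex of $W$ in that component. So $|N_G(C')|\le\gamma q/2+(1-\gamma)q<q$, as required. Since $W$ meets $C$, every call that recurses uses up a vertex of $C$, and there are $O(|U|)$ calls in total.

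Starting from the components of $G$, we obtain a tree decomposition with bags of size at most $2q=O(\ell+1)$. We try $\ell=0,1,2,\dots$, abandoning a value whenever a returned split violates the bound $(1-\gamma)q$. The first success occurs no later than the treewidth of $G$. This is a constant-factor approximation.
\end{proof}

\subsection{Hardness under Local Broadcast}\label{sec:broadcast}
\begin{proof}[Proof of Theorem~\ref{thm:broadcast}]
We reduce from deciding whether a graph $G$ with $a$ edges has a clique of size $b$. We may assume $b\ge 2$ and $\binom b2\le a$.

We first restate this as a question about closed sets, as in the standard reduction to partially ordered knapsack \cite{GJ79}. The \emph{items} are the vertices of $G$, each of weight $a+1$, and the edges of $G$, each of weight $1$. Let $\Omega_0$ be their total weight, and add one more item of weight $2\Omega_0$. Put
\[
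\Omega:=3\Omega_0,\qquad \tau:=2\Omega_0+b(a+1)+\tbinom b2,\qquad f:=2\tau,\qquad r:=5\tau-3\Omega>0.
\]
A set of items is \emph{closed} if it contains both ends of each of its edges. A set of weight $\tau$ must consist of the extra item, $b$ vertices and $\binom b2$ edges. So a closed set of weight $\tau$ exists if and only if $G$ has a clique of size $b$.

For each item $i$ of weight $\omega_i$, the digraph has a set $X_i$ of $3\omega_i$ nodes and a set $Y_i$ of $2\omega_i$ nodes. For a set $I$ of items, write $X_I$ and $Y_I$ for the corresponding unions, and let $X$ and $Y$ be the unions over all items. There are also sets $S$ and $T$ of $4f+1$ nodes each, and a set $W$ of $f+r$ nodes. We include all arcs between distinct nodes that go
\begin{enumerate}
\item from $S$ to $S\cup X\cup W$, and from $T$ to $T\cup Y$;
\item from $X$ to $S$, and from $Y\cup W$ to $T$;
\item from $Y_j$ to $X_i$, whenever $j=i$ or $j$ is an end of the edge $i$.
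\end{enumerate}

\paragraph*{Completeness.} Let $I$ be closed and of weight $\tau$. Choose $W_0\subseteq W$ of size $r$, and set
\[
L:=S\cup X,\qquad R:=T\cup Y\cup W_0,\qquad F:=(X\setminus X_I)\cup W_0.
\]
Then $|F|=3(\Omega-\tau)+r=f$. Moreover, $N(L\setminus F)\setminus L=Y_I$ and $N(R\setminus F)\setminus R=W\setminus W_0$, and both sets have size $f$. This is a broadcast $f$-violation.

\paragraph*{Soundness.} Let $L,R,F$ be a broadcast $f$-violation, and put $L_0:=L\setminus F$ and $R_0:=R\setminus F$. Then
\begin{equation}\label{eq:lb}
h(L_0)\le f+|F\cap L|,\qquad h(R_0)\le f+|F\cap R|.
\end{equation}
In particular, both values are at most $2f$. If one of $L_0,R_0$ meets $S\cup X\cup W$, then it contains at least $2f+1$ nodes of $S$. So they cannot both meet this set. The same holds for $T\cup Y$ and $T$. Swapping $L$ and $R$ if necessary, we conclude that $L_0\subseteq S\cup X\cup W$ meets $S$, and that $R_0\subseteq T\cup Y$ meets $T$.

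Let $J$ be the set of items $j$ such that $Y_j$ has arcs into $L_0$, and let $p:=|Y_J|$. The set $J$ is closed, and it contains every $i$ with $X_i\cap L_0\ne\emptyset$. Hence $|X\cap L_0|\le 3p/2$. Since $N(L_0)\supseteq(X\setminus L_0)\cup Y_J$, inequality \eqref{eq:lb} gives
\[
|F\cap L|\ge 3\Omega-p/2-f.
\]
At least $\max\{p-f,0\}$ nodes of $Y_J$ lie in $L$, because $|N(L_0)\setminus L|\le f$. These nodes belong to $N(R_0)$, and so does all of $W$. By \eqref{eq:lb},
\[
|F\cap R|\ge r+\max\{p-f,0\}.
\]
Adding the two bounds, and using $|F|\le f$ and $r=5f/2-3\Omega$, we obtain $\max\{p-f,0\}\le(p-f)/2$. This forces $p=f$. So $J$ is a closed set of weight $\tau$, and $G$ has a clique of size $b$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AHHM21} N.~Alon, S.~Hanneke, R.~Holzman and S.~Moran, \emph{A theory of PAC learnability of partial concept classes}, FOCS 2021.
\bibitem{BCKLX} K.~B\'erczi, K.~Chandrasekaran, T.~Kir\'aly, E.~Lee and C.~Xu, \emph{Global and fixed-terminal cuts in digraphs}, arXiv:1612.00156, 2016.
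\bibitem{BP13} A.~Bern\'ath and G.~Pap, \emph{Blocking optimal arborescences}, IPCO 2013.
\bibitem{Bon26} \'E.~Bonnet, \emph{Constant-factor hardness of treewidth and related parameters}, arXiv:2612.04558, 2026.
\bibitem{CC22} K.~Chandrasekaran and C.~Chekuri, \emph{Hypergraph $k$-cut for fixed $k$ in deterministic polynomial time}, Math. Oper. Res. 47 (2022).
\bibitem{Dol82} D.~Dolev, \emph{The Byzantine generals strike again}, J. Algorithms 3 (1982).
\bibitem{FM06} U.~Feige and M.~Mahdian, \emph{Finding small balanced separators}, STOC 2006.
\bibitem{GJ79} M.~R.~Garey and D.~S.~Johnson, \emph{Computers and Intractability}, Freeman, 1979.
\bibitem{GLL19} A.~Gupta, E.~Lee and J.~Li, \emph{The number of minimum $k$-cuts: improving the Karger--Stein bound}, STOC 2019.
\bibitem{HLW94} D.~Haussler, N.~Littlestone and M.~K.~Warmuth, \emph{Predicting $\{0,1\}$-functions on randomly drawn points}, Inform. and Comput. 115 (1994).
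\bibitem{Joh87} D.~S.~Johnson, \emph{The NP-completeness column: an ongoing guide}, J. Algorithms 8 (1987).
\bibitem{KTV19} M.~S.~Khan, L.~Tseng and N.~H.~Vaidya, \emph{Exact Byzantine consensus on arbitrary directed graphs under local broadcast model}, OPODIS 2019; arXiv:1911.07298.
\bibitem{OAI26} OpenAI, \emph{Constant-factor hardness of uniform sparsest cut}, preprint, github.com/openai/math, 2026.
\bibitem{RS95} N.~Robertson and P.~D.~Seymour, \emph{Graph minors XIII: the disjoint paths problem}, J. Combin. Theory Ser. B 63 (1995).
\bibitem{STV20} D.~Sakavalas, L.~Tseng and N.~H.~Vaidya, \emph{Asynchronous Byzantine approximate consensus in directed networks}, arXiv:2004.09054, 2020.
\bibitem{TV12} L.~Tseng and N.~H.~Vaidya, \emph{Exact Byzantine consensus in directed graphs}, arXiv:1208.5075, 2012.
\bibitem{TV15} L.~Tseng and N.~H.~Vaidya, \emph{Fault-tolerant consensus in directed graphs}, PODC 2015.
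\bibitem{VT26} N.~H.~Vaidya and L.~Tseng, \emph{Byzantine consensus in directed graphs with message authentication}, arXiv:2605.11309, 2026.
\bibitem{WAPL14} Y.~Wu, P.~Austrin, T.~Pitassi and D.~Liu, \emph{Inapproximability of treewidth, one-shot pebbling, and related layout problems}, J. Artificial Intelligence Res. 49 (2014).
\bibitem{ZFS15} H.~Zhang, E.~Fata and S.~Sundaram, \emph{A notion of robustness in complex networks}, IEEE Trans. Control Netw. Syst. 2 (2015).
\end{thebibliography}

\end{document}
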